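\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\genA}{{\mathcal A}}
\newcommand{\genB}{{\mathcal B}}
\newcommand{\genR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the Bhargava--Cremona--Fisher--Gajovi\'c theorem\\
on the roots of random polynomials over $\Zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhargava, Cremona, Fisher and Gajovi\'c showed that the moments of the
number of $\Qp$-roots of a random polynomial of degree $n$ over $\Zp$
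satisfy a recursion, are rational in $p$, are symmetric under
$p\leftrightarrow 1/p$, and stabilise for large $n$. We give a short proof
of their full theorem from Hensel's lemma and counting. In particular, we
show that the stabilisation is a formal consequence of the recursion.
\end{abstract}

\section{Introduction}

Let $f$ be a polynomial of degree $n$ whose coefficients are drawn
independently from the Haar probability measure on $\Zp$, and let $N$ be its
number of distinct roots in $\Qp$. Bhargava, Cremona, Fisher and
Gajovi\'c~\cite{BCFG} found the distribution of $N$ for every $n$ and $p$.
In this paper, we give a simpler proof of their main theorem.

To state it, we recall their notation. For $n,d\ge0$, let $\rho(n,d)$ be the
mean of $\binom Nd$. Let $\alpha(n,d)$ be the corresponding mean for monic
polynomials of degree $n$, and $\beta(n,d)$ the mean for monic polynomials
of degree $n$ congruent to $x^n$ modulo $p$. All three vanish when $d>n$. We
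add $p$ as a last argument when we wish to vary it. Since
$\E(1+u)^N=\sum_d\rho(n,d)u^d$, the probability that $N=r$ is a linear
combination of the $\rho(n,d)$ with integer coefficients independent of $p$.
Put
\begin{gather*}
\genA_d(t)=(1-t)\sum_{n\ge0}\alpha(n,d)t^n,\qquad
\genB_d(t)=(1-t)\sum_{n\ge0}\beta(n,d)t^n,\\
\genR_d(t)=(1-t)(1-pt)\sum_{n\ge0}(1+p+\cdots+p^n)\rho(n,d)t^n,
\end{gather*}
and collect these into series in a second variable $u$:
\[
\genA(t)=\sum_{d\ge0}\genA_d(t)u^d,\qquad
\genB(t)=\sum_{d\ge0}\genB_d(t)u^d,\qquad
\genR(t)=\sum_{d\ge0}\genR_d(t)u^d.
\]

\begin{theorem}[{\cite[Theorem 1]{BCFG}}]\label{thm:main}
The following hold for all primes $p$ and all $n,d\ge0$.
\begin{itemize}
\item[{\rm (a)}] Each of $\alpha(n,d;p)$, $\beta(n,d;p)$ and $\rho(n,d;p)$
is a rational function of $p$, and
\[
\alpha(n,d;p)=\beta(n,d;1/p),\qquad \rho(n,d;p)=\rho(n,d;1/p).
\]
\item[{\rm (b)}] Writing
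$\Phi\bigl(\sum c_nt^n\bigr)=\sum p^{-\binom n2}c_nt^n$, we have
\begin{align}
\genA(pt)&=\genB(t)^p,\label{eq:power}\\
\genR(t)&=\genA(pt)\genB(t)=\genB(t)^{p+1},\label{eq:R}\\
\genB_d(t)-t\genB_d(t/p)&=\Phi\bigl(\genA_d(t)-t\genA_d(pt)\bigr).
\label{eq:Phi}
\end{align}
\item[{\rm (c)}] Each of $\genA_d$, $\genB_d$ and $\genR_d$ is a polynomial
of degree at most $2d$. If $n\ge2d$, then $\alpha(n,d)=\genA_d(1)$ and
$\beta(n,d)=\genB_d(1)$. If $n\ge2d-1$, then $\rho(n,d)=\genR_d(1)$.
\end{itemize}
\end{theorem}

Our proof is built around another form of~\eqref{eq:Phi}: for $n\ge1$,
\begin{equation}\label{eq:key}
\beta(n,d)-\frac{\sum_{m<n}p^{-m}\beta(m,d)}{\sum_{m<n}p^{-m}}
=p^{-\binom n2}\left(\alpha(n,d)
-\frac{\sum_{m<n}p^{m}\alpha(m,d)}{\sum_{m<n}p^{m}}\right).
\end{equation}
Each of these differences measures the effect of deleting the leading term
of a monic polynomial. This gives~\eqref{eq:key} a short proof, and
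part~(c) then follows from \eqref{eq:power} and~\eqref{eq:key} by an
induction of a few lines.

\subsection{Relation to previous work}

The case $d=n$ is due to Buhler, Goldstein, Moews and
Rosenberg~\cite{BGMR}, who used the fact that Hensel factorisation preserves
measure. The proof of Theorem~\ref{thm:main} in~\cite{BCFG} has two halves.
The first obtains~(b) from an enumeration of splitting types over $\Fp$, from
three measure-preserving versions of Hensel's lemma (proved by identifying a
Jacobian with a resultant), and from the densities of a two-parameter family
of strata. The second obtains~(c) by writing the moments as $p$-adic
integrals of resultants. The authors remark in~\cite[\S1.4]{BCFG} that (b)
does not appear to yield~(c). Caruso~\cite{Caruso} reaches the stabilisation
of $\rho(n,d)$ by another integral formula, of Kac--Rice type.

The proof below needs no splitting types, resultants, Jacobians or integral
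formulas. It differs from that of~\cite{BCFG} in three places.
Lemma~\ref{lem:indep} replaces the Hensel and independence lemmas by one
statement, proved by long division. Lemma~\ref{lem:delete} makes all strata
but one cancel, so their densities are never computed.
Lemma~\ref{lem:stable} deduces~(c) from~(b), so the second half of the
original proof is no longer needed.

Several ideas are kept from~\cite{BCFG}: the generating functions, the
deduction of (a) from (b), conditioning on the reduction modulo $p$ to obtain
\eqref{eq:power} and~\eqref{eq:R}, the substitution $x\mapsto px$, and the
use of $\genR_d(1)=\genR_d(1/p)$ in the last step of~(c). The weighted
average on the right of~\eqref{eq:key} also occurs in~\cite[\S3.3]{BCFG}.
Lemma~\ref{lem:count} is the easy direction of a standard criterion in
$p$-adic dynamics; see Anashin~\cite[\S2]{Anashin}.

Later work has concentrated on the conjecture in~\cite{BCFG} that extends
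part~(a) to arbitrary splitting types. Shmueli~\cite{Shmueli} settled the
case of unramified fields. For tame types, rationality is due to Del Corso
and Dvornicich~\cite{DD} and to Yin~\cite{Yin}, and G, Wei and
Yin~\cite{GWY} derived the symmetry of $\rho$ from Poincar\'e duality. A
revision of~\cite{GWY} reports a companion proof of rationality and symmetry
that includes the wild primes, which we have not examined. These statements
generalise the assertions of~(a), but do not include (b) or~(c). None of them
is used here.

\subsection{An example}

The reason for the stabilisation is already visible when $d=1$ and $n=2$. Put
\[
X=\alpha(2,1)-\frac p{p+1},\qquad Y=\beta(2,1)-\frac1{p+1}.
\]
The coefficient of $t^2u$ in~\eqref{eq:power} gives $Y=pX$, whereas
\eqref{eq:key} gives $Y=X/p$. Hence $X=Y=0$, and we recover the stable
values $p/(p+1)$ and $1/(p+1)$. We shall see that the two differences
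in~\eqref{eq:key} vanish for the same reason whenever $n\ge2d\ge2$.

\subsection{Methods and organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves that the roots in
different residue classes are independent. The only outside result used is
the existence statement in Hensel's lemma. In Section~\ref{sec:proof} we
deduce (a) from (b), prove the three identities in~(b), and then deduce (c)
from~(b).

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}\label{sec:notation}

Let $V_n\cong\Zp^n$ be the group of polynomials over $\Zp$ of degree less
than $n$. A bar denotes reduction modulo $p$. For monic $\phi\in\Fp[x]$, let
$P_\phi$ be the set of monic lifts of $\phi$ to $\Zp[x]$; this is a coset of
$pV_{\deg\phi}$. The word \emph{uniform} refers to Haar measure, normalised
on the set in question.

For nonzero $f\in\Qp[x]$, put
\[
w(f)=(1+u)^{\#\{z\in\Zp\,:\,f(z)=0\}}.
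\]
Multiplying $f$ by a nonzero constant does not change $w(f)$, and $w(f(px))$
records the roots of $f$ in $p\Zp$. Let $\alpha_n=\sum_d\alpha(n,d)u^d$, and
define $\beta_n$ and $\rho_n$ likewise. The $\Qp$-roots of a monic polynomial
over $\Zp$ lie in $\Zp$, so for $h$ uniform in $V_n$ we have
\[
\alpha_n=\E\,w(x^n+h),\qquad \beta_n=\E\,w(x^n+ph).
\]
We write $\genA(t)=\sum a_nt^n$ and $\genB(t)=\sum b_nt^n$. Thus $a_0=b_0=1$,
while $a_n=\alpha_n-\alpha_{n-1}$ and $b_n=\beta_n-\beta_{n-1}$ for $n\ge1$.
In particular $a_1=b_1=u$. Comparing coefficients, the first equality
in~\eqref{eq:R} is equivalent to
\begin{equation}\label{eq:Rcoeff}
(1+p+\cdots+p^n)\rho_n=\sum_{m=0}^np^m\alpha_m\beta_{n-m}\qquad(n\ge0),
\end{equation}
and \eqref{eq:Phi}, taken for all $d$, is equivalent to
\begin{equation}\label{eq:Phicoeff}
b_n-p^{1-n}b_{n-1}=p^{-\binom n2}(a_n-p^{n-1}a_{n-1})\qquad(n\ge1).
\end{equation}

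For $n\ge1$, let $M_n$ be the set of elements of $V_n$ whose reduction is
monic. Then $V_n\setminus\{0\}$ is the disjoint union of the dilates
$cp^kM_n$ with $1\le c<p$ and $k\ge0$. When counting roots, we may therefore
replace a uniform element of $V_n$ by a uniform element of $M_n$. Its
reduction is then uniform among the $1+p+\cdots+p^{n-1}$ monic polynomials
over $\Fp$ of degree less than $n$.

\subsection{Hensel lifting and independence}

We use Hensel's lemma in the following form~\cite[Ch.~II, (4.6)]{Neukirch}:
\emph{if $f\in\Zp[x]$ and $\bar f=\phi\psi\ne0$, with $\phi$ monic and
coprime to $\psi$, then $f=gh$ for some $g\in P_\phi$ and some $h\in\Zp[x]$
with $\bar h=\psi$.} The next lemma turns this existence statement into a
statement about measures.

\begin{lemma}\label{lem:count}
Let $C$ and $C'$ be cosets of $p\Zp^m$ in $\Zp^m$, and let $T:C\to C'$ be a
surjection given by polynomials with coefficients in $\Zp$. If $c$ is uniform
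in $C$, then $T(c)$ is uniform in $C'$.
\end{lemma}

\begin{proof}
For each $k\ge1$, the map $T$ induces a surjection between the reductions of
$C$ and $C'$ modulo $p^k$. These are finite sets of equal size, so the
induced map is a bijection. Hence $T(c)$ is uniform modulo every $p^k$.
\end{proof}

For nonzero $\phi\in\Fp[x]$ and $0\le j<p$, let $m_j=m_j(\phi)$ be the order
of vanishing of $\phi$ at $j$, and put
\[
\pi(\phi)=\beta_{m_0}\beta_{m_1}\cdots\beta_{m_{p-1}}.
\]

\begin{lemma}\label{lem:indep}
Fix a nonzero $\phi\in\Fp[x]$. Let $f\in\Zp[x]$ be a random polynomial with
$\bar f=\phi$, whose distribution is invariant under translation by
$pV_{\deg\phi}$. Then
\[
\E\,w(f)=\pi(\phi)\qquad\text{and}\qquad\E\,w(f(px))=\beta_{m_0}.
\]
\end{lemma}

\begin{proof}
Let $e=\sum_jm_j\le\deg\phi$. Adding an independent uniform $r\in pV_e$ does
not change the distribution of $f$. By conditioning, it suffices to treat
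$f=F+r$, where $F$ is a fixed lift of $\phi$.

Given a tuple $\mathbf g=(g_j)\in\prod_jP_{(x-j)^{m_j}}$, divide $F$ by the
monic polynomial $\prod_jg_j$, and write the result as
\begin{equation}\label{eq:divide}
F+T(\mathbf g)=h\prod_jg_j,\qquad T(\mathbf g)\in V_e,\quad h\in\Zp[x].
\end{equation}
Long division shows that $T$ is a polynomial map with coefficients in $\Zp$.
Since $\prod_j\bar g_j$ divides $\phi$, we have $T(\mathbf g)\in pV_e$, and
$\bar h=\phi/\prod_j\bar g_j$ has no root in $\Fp$. For any $r\in pV_e$,
repeated use of Hensel's lemma gives a tuple $\mathbf g$ whose product
divides $F+r$, and then $T(\mathbf g)=r$ by uniqueness of the remainder. So
$T$ maps onto $pV_e$. By Lemma~\ref{lem:count}, we may take
$r=T(\mathbf g)$ with the $g_j$ independent and uniform.

On $j+p\Zp$, every factor on the right of~\eqref{eq:divide} other than $g_j$
takes unit values. Hence $w(f)=\prod_jw(g_j)$ and $w(f(px))=w(g_0)$. Finally,
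$g_j(x+j)$ is uniform in $P_{x^{m_j}}$, so $\E\,w(g_j)=\beta_{m_j}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Part (b) implies part (a)}

Let $s$ be an indeterminate, and let $K\subset\Q(s)$ be the ring of rational
functions with no pole in $(0,1)\cup(1,\infty)$. Consider equations
\eqref{eq:power} and~\eqref{eq:Phicoeff} with $s$ in place of $p$, for
unknown series $A,B\in1+ut+t^2K[u][[t]]$ in place of $\genA,\genB$. Here
$B^s$ means $\exp(s\log B)$. The equations hold modulo $t^2$. For $n\ge2$,
if $a$ and $b$ denote the coefficients of $t^n$ in $A$ and $B$, they
prescribe
\[
s^na-sb\qquad\text{and}\qquad b-s^{-\binom n2}a
\]
as polynomials over $\Q[s,s^{-1}]$ in the earlier coefficients. The
determinant $s^n-s^{1-\binom n2}$ of this linear system is a unit of $K$. So
there is a unique solution $(A,B)$. The determinant is still nonzero at
$s=p$, so by~(b) this solution specialises to $(\genA,\genB)$ at every prime
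$p$. Thus $\alpha(n,d)$ and $\beta(n,d)$ are rational functions of $p$, and
by~\eqref{eq:Rcoeff} so is $\rho(n,d)$.

Now replace $s$ by $1/s$ and interchange $A$ and $B$. This turns
$A(st)=B(t)^s$ into the equivalent equation $B(t/s)=A(t)^{1/s}$, and it turns
\eqref{eq:Phicoeff} into a rearrangement of itself. By uniqueness,
$s\mapsto1/s$ interchanges $A$ and $B$, which says that
$\alpha(n,d;p)=\beta(n,d;1/p)$. For the symmetry of $\rho$, replace $p$ by
$1/p$ in~\eqref{eq:Rcoeff}, multiply by $p^n$, and reindex the sum by
$m\mapsto n-m$. \qed

\subsection{Proof of part (b)}

\subsubsection{The $\alpha$'s in terms of the $\beta$'s}

Applying Lemma~\ref{lem:indep} to a uniform element of each $P_\phi$ gives
\begin{equation}\label{eq:alphasum}
p^n\alpha_n=\sum_{\phi\text{ monic of degree }n}\pi(\phi).
\end{equation}
Each monic $\phi$ is uniquely a product $\psi\prod_j(x-j)^{m_j}$, where
$\psi$ is monic with no root in $\Fp$. Therefore
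\[
\sum_{n\ge0}\alpha_n(pt)^n
=\Bigl(\sum_\psi t^{\deg\psi}\Bigr)\Bigl(\sum_{m\ge0}\beta_mt^m\Bigr)^p.
\]
Divide this identity by its value at $u=0$, where every $\alpha_n$ and
$\beta_m$ equals $1$. The sum over $\psi$ cancels, and we
obtain~\eqref{eq:power}.

\subsubsection{The $\rho$'s in terms of the $\alpha$'s and $\beta$'s}

Let $f$ be uniform in $M_{n+1}$, and condition on its reduction $\phi$, of
degree $m\le n$. By Hensel's lemma, multiplication maps
$P_\phi\times(1+pV_{n-m+1})$ onto the set of lifts of $\phi$ in $V_{n+1}$.
Both sets are cosets of $p\Zp^{n+1}$, so by Lemma~\ref{lem:count} we may take
$f=gh$ with $g\in P_\phi$ and $h\in1+pV_{n-m+1}$ independent and uniform.

The $\Qp$-roots of $g$ lie in $\Zp$, and those of $h$ lie outside $\Zp$. The
latter are almost surely the reciprocals of the $\Qp$-roots of
$x^{n-m}h(1/x)/h(0)$, which is uniform in $P_{x^{n-m}}$. So the conditional
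mean of $(1+u)^N$ is $\pi(\phi)\beta_{n-m}$. Summing over $\phi$ and
using~\eqref{eq:alphasum} gives~\eqref{eq:Rcoeff}. Together
with~\eqref{eq:power}, this proves~\eqref{eq:R}.

\subsubsection{The $\beta$'s in terms of the $\alpha$'s}

We compare a monic polynomial with the polynomial obtained by deleting its
leading term.

\begin{lemma}\label{lem:delete}
Let $n\ge1$, and let $h$ be uniform in $V_n$. Then
\[
\beta_n-\E\,w(h(px))=p^{-\binom n2}\bigl(\alpha_n-\E\,w(h)\bigr).
\]
\end{lemma}

\begin{proof}
The polynomial $H=p^{1-n}h(px)$ is uniform in the lattice
\[
\Lambda=\bigoplus_{i=0}^{n-1}p^{\,i+1-n}\Zp\,x^i,
\]
which contains $V_n$ with index $p^{\binom n2}$. The $\Zp$-roots of $x^n+ph$
lie in $p\Zp$, and substituting $px$ for $x$ turns this polynomial into
$p^n(x^n+H)$. So the left side of the claimed identity is
\[
\E\bigl[w(x^n+H)-w(H)\bigr].
\]
The event $H\in V_n$ contributes exactly the right side. We must show that
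its complement contributes zero.

If $H\notin V_n$, there is a unique $k\ge1$ such that $p^kH$ lies in $V_n$
and has nonzero reduction $\phi$. Condition on $k$ and $\phi$, and let
$m=\deg\phi$. Then $p^kH$ is uniform in a coset of $p^k\Lambda\cap pV_n$. Its
coefficient of $x^m$ is a unit, so $k+m+1-n\le0$, and hence
$p^k\Lambda\supset V_m$. Thus the distribution of $p^kH$ is invariant under
$pV_m$. The same is true of $p^k(x^n+H)$, which also reduces to $\phi$. By
Lemma~\ref{lem:indep}, both $w(H)$ and $w(x^n+H)$ have conditional mean
$\pi(\phi)$.
\end{proof}

To evaluate the two means in Lemma~\ref{lem:delete}, take $h$ uniform in
$M_n$. Exactly $p^{n-1-m}$ of its possible reductions vanish to order $m$ at
$0$. So Lemma~\ref{lem:indep} and~\eqref{eq:alphasum} give
\[
\E\,w(h)=\frac{p-1}{p^n-1}\sum_{m<n}p^m\alpha_m,\qquad
\E\,w(h(px))=\frac{1-p^{-1}}{1-p^{-n}}\sum_{m<n}p^{-m}\beta_m.
\]
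This proves~\eqref{eq:key}.

\begin{proof}[Proof of \eqref{eq:Phi}]
Put
\[
X_n=\sum_{k=0}^n(p^k-1)a_k,\qquad Y_n=\sum_{k=0}^n(1-p^{-k})b_k.
\]
Since $\alpha_n-\alpha_m=a_{m+1}+\cdots+a_n$, we have
\[
(p^n-1)\bigl(\alpha_n-\E\,w(h)\bigr)
=(p-1)\sum_{m<n}p^m(\alpha_n-\alpha_m)=X_n.
\]
In the same way, $(1-p^{-n})\bigl(\beta_n-\E\,w(h(px))\bigr)=Y_n$. As
$X_0=Y_0=0$, Lemma~\ref{lem:delete} now reads
\begin{equation}\label{eq:XY}
Y_n=p^{-\binom{n+1}2}X_n\qquad(n\ge0).
\end{equation}
Subtracting the case $n-1$ from the case $n$ gives
\[
(1-p^{-n})b_n=p^{-\binom n2}(p^{-n}X_n-X_{n-1})
=p^{-\binom n2}(1-p^{-n})(a_n-X_{n-1}).
\]
Hence $p^{\binom n2}b_n=a_n-X_{n-1}$ for $n\ge1$, and this also holds for
$n=0$ with $X_{-1}=0$. A second subtraction gives
\[
p^{\binom n2}b_n-p^{\binom{n-1}2}b_{n-1}=a_n-p^{n-1}a_{n-1}\qquad(n\ge1),
\]
which is~\eqref{eq:Phicoeff}.
\end{proof}

All three identities of part~(b) are now established.

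\begin{remark}
Both subtractions can be undone by summing over $n$, so \eqref{eq:XY} is
equivalent to~\eqref{eq:Phi}. The proof of~(c) below therefore uses nothing
beyond~(b) and the initial values $a_0=b_0=1$ and $\genB_0=1$.
\end{remark}

\subsection{Proof of part (c)}

Let $\cS_d$ be the vector space of polynomials $F(t)$ of degree at most $2d$
with $F(1)=F(1/p)$. Clearly $\cS_d\,\cS_e\subset\cS_{d+e}$.

\begin{lemma}\label{lem:stable}
For every $d\ge0$, we have $\genB_d\in\cS_d$.
\end{lemma}

\begin{proof}
For a power series $F=\sum c_kt^k$, put $L_n(F)=\sum_{k\le n}(1-p^{-k})c_k$.
Since $L_n(F)-L_{n-1}(F)=(1-p^{-n})c_n$, we have $F\in\cS_d$ if and only if
$L_n(F)=0$ for all $n\ge2d$. The coefficient of $u^d$ in~\eqref{eq:XY} says
that
\[
L_n\bigl(\genA_d(pt)\bigr)=p^{\binom{n+1}2}L_n(\genB_d).
\]

We use induction on $d$, starting from $\genB_0=1$. Let $d\ge1$.
By~\eqref{eq:power}, the series $\genA_d(pt)-p\genB_d(t)$ is a sum of
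products $\genB_{d_1}\cdots\genB_{d_p}$ with $d_1+\cdots+d_p=d$ and every
$d_i<d$. It therefore lies in $\cS_d$. Applying $L_n$ gives
\[
\Bigl(p^{\binom{n+1}2}-p\Bigr)L_n(\genB_d)=0\qquad(n\ge2d).
\]
The first factor is nonzero because $n\ge2$. Hence $\genB_d\in\cS_d$.
\end{proof}

By \eqref{eq:power} and~\eqref{eq:R}, the series $\genA_d(pt)$ and
$\genR_d(t)$ are the coefficients of $u^d$ in $\genB^p$ and $\genB^{p+1}$, so
they too lie in $\cS_d$. In particular $\genA_d$, $\genB_d$ and $\genR_d$ are
polynomials of degree at most $2d$. Now $\alpha(n,d)$ is the sum of the
coefficients of $1,t,\ldots,t^n$ in $\genA_d$, so it equals $\genA_d(1)$ for
$n\ge2d$. The same argument applies to $\beta(n,d)$.

Finally, $\genR_d(t)-\genR_d(1)$ vanishes at $t=1$ and at $t=1/p$. Therefore
\[
\sum_{n\ge0}(1+p+\cdots+p^n)\bigl(\rho(n,d)-\genR_d(1)\bigr)t^n
=\frac{\genR_d(t)-\genR_d(1)}{(1-t)(1-pt)}
\]
is a polynomial with no term of degree greater than $2d-2$. Hence
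$\rho(n,d)=\genR_d(1)$ for $n\ge2d-1$, and Theorem~\ref{thm:main} is proved.
\qed

\begin{thebibliography}{9}

\bibitem{Anashin}
V.~Anashin, Ergodic transformations of the space of $p$-adic integers,
arXiv:math/0602083.

\bibitem{BCFG}
M.~Bhargava, J.~Cremona, T.~Fisher, and S.~Gajovi\'c, The density of
polynomials of degree $n$ over $\Zp$ having exactly $r$ roots in $\Qp$,
{\it Proc. Lond. Math. Soc.} (3) {\bf 124} (2022), 713--736;
arXiv:2101.09590.

\bibitem{BGMR}
J.~Buhler, D.~Goldstein, D.~Moews, and J.~Rosenberg, The probability that a
random monic $p$-adic polynomial splits, {\it Exper. Math.} {\bf 15} (2006),
21--32.

\bibitem{Caruso}
X.~Caruso, Where are the zeroes of a random $p$-adic polynomial?,
{\it Forum Math. Sigma} {\bf 10} (2022); arXiv:2110.03942.

\bibitem{DD}
I.~Del Corso and R.~Dvornicich, Uniformity over primes of tamely ramified
splittings, {\it Manuscripta Math.} {\bf 101} (2000), 239--266.

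\bibitem{GWY}
Asvin G, Y.~Wei, and J.~Yin, A Chebotarev density theorem over local fields,
arXiv:2212.00294.

\bibitem{Neukirch}
J.~Neukirch, {\it Algebraic Number Theory}, Grundlehren Math. Wiss. 322,
Springer, 1999.

\bibitem{Shmueli}
R.~Shmueli, The probability that a $p$-adic random \'etale algebra is an
unramified field, arXiv:2211.12995.

\bibitem{Yin}
J.~Yin, Density of $p$-adic polynomials generating extensions with fixed
splitting type, arXiv:2211.10425.

\end{thebibliography}

\end{document}
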